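\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\def\tr{{\rm tr}\,}
\def\Tr{{\rm Tr}\,}
\def\CT{{\rm CT}\,}
\def\la{\big\langle\!\big\langle}
\def\ra{\big\rangle\!\big\rangle}

\begin{document}

\begin{center}
{\LARGE\bf Exact 2-point function\\[3pt] in non-Gaussian multi-cut matrix models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

{\footnotesize
Morozov and Shakirov expressed the all-genera 2-point function of the Gaussian model through an arctangent, and asked for non-Gaussian, multi-cut analogues. We find them for the potentials $V=T(\phi)^p/p$, where $T$ is an arbitrary polynomial, on suitable complex contours. For $p=2$ the answer is again an arctangent. For every $p$, even with a logarithmic term in the potential, a second generating parameter makes it algebraic, with a single square root. We also prove that these are the only polynomial potentials and contours for which some choice of weights makes the 1-point functions of Harer--Zagier type rational.}

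\section{Introduction}

Correlation functions which are known in closed form, with all genera included, belong almost entirely to free theories. The standard example is the Gaussian model of $n\times n$ Hermitian matrices with weight $e^{-\tr\phi^2/2}$. Let $G_k$ be its average of $\tr\phi^k$, and $G_{kl}$ its connected average of $\tr\phi^k\,\tr\phi^l$. Put $w(k)=(k-1)!!$ for even $k$, $w(k)=k!!$ for odd $k$, and
$$
\Lambda=\frac{1+\lambda}{1-\lambda},\qquad Q=1-\Lambda(x^2+y^2),\qquad
J=\frac1{\sqrt Q}\arctan\frac{xy}{\sqrt Q}.
$$
The Harer--Zagier formula \cite{HZ}, summed over $n$ as in \cite{AMM}, reads
\begin{equation}\label{HZ}
\sum_{n,k}\lambda^n\,G_k\,\frac{x^k}{w(k)}=\frac{\lambda}{(1-\lambda)^2}\,\frac1{1-\Lambda x^2}.
\end{equation}
Morozov and Shakirov \cite{MS1,MS2} found its 2-point counterpart:
\begin{equation}\label{MS}
\sum_{n,k,l}\lambda^n\,G_{kl}\,\frac{x^ky^l}{w(k)w(l)}=\varphi^-+\varphi^+,\qquad
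\varphi^-=\frac{\lambda\,J}{(1-\lambda)^2},\qquad
\varphi^+=\frac{xy\,(x\partial_x-y\partial_y)}{x^2-y^2}\,\varphi^- .
\end{equation}
Here $\varphi^-$ collects the terms with odd $k,l$ and $\varphi^+$ those with even $k,l$.

It was asked in \cite{MS1} whether (\ref{HZ}) and (\ref{MS}) extend to non-Gaussian weights, above all to models with several cuts. As usual in that setting \cite{DV}, we understand the model as an eigenvalue integral along a contour ${\cal C}$:
\begin{equation}\label{model}
Z_N=\frac1{N!}\int_{{\cal C}^N}\prod_{i<j}(z_i-z_j)^2\prod_{i=1}^Ne^{-V(z_i)}dz_i,\qquad \tr f=\sum_i f(z_i).
\end{equation}
Single brackets will denote normalised averages, and double brackets connected ones.

Take any polynomial $T$ of degree $r\ge1$, the potential $V=T^2/2$, and the contour ${\cal C}=T^{-1}(\mathbb R)$ oriented by increasing $T$. For generic $T$ this model has $r$ cuts, and $Z_N\ne0$ exactly when $N=rn$. Every single-trace observable is a combination of $\tr fT^k$ with $\deg f<r$. For $\deg f,\deg g<r$ we prove
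\begin{equation}\label{main1}
\boxed{\begin{gathered}
\sum_{n,k,l}\lambda^n\,\la\tr fT^k\ \tr gT^l\ra_{N=rn}\ \frac{x^ky^l}{w(k)w(l)}=\\
=\frac{\lambda}{(1-\lambda)^2}\left[A_0J+\frac{A_1y+A_2x}{Q+x^2y^2}
+\Lambda\,\frac{A_0xy+(A_1+A_2)(x+y)}{Q}\left(J+\frac{xy}{Q+x^2y^2}\right)\right]
\end{gathered}}
\end{equation}
The couplings and the polynomials $f,g$ enter only through three residues,
\begin{equation}\label{A}
A_0=\oint\frac{fg\,T'}{T},\qquad A_1=\oint\frac{f'g}{T},\qquad A_2=\oint\frac{fg'}{T},
\end{equation}
where $\oint$ is the integral over a large circle, divided by $2\pi i$. For $T=\phi$ and $f=g=1$ this is (\ref{MS}).

Our second result covers all the potentials $V=T^p/p$, with an optional logarithmic term. The correlators are now polynomials in two parameters $n,m$. After summation over both, the 2-point function becomes algebraic, see (\ref{main2}) and (\ref{main3}). The shortest case is $p=1$, where $V$ is an \emph{arbitrary} polynomial, the weight is $V^\nu e^{-V}$, the contour is $V^{-1}(\mathbb R_+)$, $N=n\deg V$ and $m=n+\nu$:
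\begin{equation}\label{p1}
\boxed{\ \sum_{n,m}\lambda^n\mu^m\,\la\tr fe^{xV}\ \tr ge^{yV}\ra
=\big(A_0+A_1\partial_x+A_2\partial_y\big)\,\frac{\lambda\mu\,\gamma^2\,xy}{S\sqrt\Delta}\ }
\end{equation}
Here and below
\begin{equation}\label{not}
\begin{gathered}
\kappa=\lambda\mu,\qquad\gamma=\frac1{(1-\lambda)(1-\mu)},\qquad C=(1-\kappa)\gamma,\\
S=1-C(x+y),\qquad\Delta=S^2+2(1+\kappa)\gamma\,xy\,S+C^2x^2y^2 .
\end{gathered}
\end{equation}

The third result, in s.5, is a converse. Among all polynomial potentials and all closed contours, only our models have rational 1-point functions of Harer--Zagier type, whatever weights replace the double factorials. If rationality in $\lambda$ is required too, only the models of (\ref{main1}) remain.

Several ingredients are known. Composing orthogonal polynomials with a fixed polynomial is the method of polynomial mappings \cite{GVA}. Potentials $T^2$ on the real line were studied at large $N$ in \cite{CFWW}. The monomial case $T=\phi$ is the model of C\'ordova, Heidenreich, Popolitov and Shakirov \cite{CHPS}. The ``pure phase'' contours and the splitting into $p$ sectors are due to them, and they computed the partition function and the averages of Schur functions. Harer--Zagier functions for the exotic sector of that model were sought, without success, in \cite{BP}. In the Laguerre case $V=\phi$ the 1-point function is Jackson's formula \cite{Jackson}, and multi-trace correlators have been written as sums of hypergeometric terms \cite{Dyer,GGR}. Other forms of the Gaussian answer are given in \cite{GS,DY}, and $q$-deformations in \cite{MPS}. We have not found (\ref{main1}), the algebraic 2-point functions or the classification in the literature. Formulas (\ref{HZ}) and (\ref{MS}) are used as input in s.3 and in the converse part of s.5.4.

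\section{Correlators and polynomial mappings}

\subsection{Generalities}

Let ${\cal L}(F)$ be the integral of a polynomial $F$ against the weight of the model. By Andr\'eief's identity $Z_N=\det\big({\cal L}(z^{i+j})\big)_{0\le i,j<N}$. Thus $Z_N\neq0$ means that the form ${\cal L}(F\tilde F)$ is non-degenerate on the space $\mathbb C[z]_{<N}$ of polynomials of degree less than $N$. In that case let $\Pi$ be the projector onto this space along its orthogonal complement. The same identity gives $\big\langle\prod_iF(z_i)\big\rangle=\det(\Pi F)$, where $F$ acts by multiplication and the determinant is taken on $\mathbb C[z]_{<N}$. Putting $F=(1+\epsilon_1f)(1+\epsilon_2g)$ and expanding the logarithm, we get
\begin{equation}\label{traces}
\big\langle\tr f\big\rangle=\Tr\Pi f,\qquad\la\tr f\ \tr g\ra=\Tr\,\Pi\,g\,(1-\Pi)\,f .
\end{equation}

\subsection{The contours}

Fix integers $1\le a\le p$ and a number $\nu\ge0$, and let $\omega=e^{2\pi i/p}$. The \emph{parent model} is the monomial model in the pure phase $a$:
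\begin{equation}\label{parent}
{\cal L}_0(F)=\sum_{j=0}^{p-1}\omega^{-ja}\int_0^{\omega^j\infty}F(\xi)\,|\xi|^\nu e^{-\xi^p/p}\,d\xi .
\end{equation}
From now on $G_k$ and $G_{kl}$ denote its correlators. For $p=2$, $a=1$ the contour is the real line, and we have the Gaussian model at $\nu=0$ and the two-cut Gaussian--Penner model at $\nu>0$.

Our models are obtained by substituting $\xi=T(z)$. They have the weight $|T|^\nu e^{-V}$, with
\begin{equation}\label{contour}
V=\frac{T^p}{p},\qquad{\cal C}_{T,p,a}=\sum_{j=0}^{p-1}\omega^{-ja}\;T^{-1}\big(\omega^j\mathbb R_+\big),
\end{equation}
and all arcs are oriented by increasing $|T|$. If $a<p$, the endpoints cancel because $\sum_j\omega^{-ja}=0$, so the contour is closed. The change of variable gives
\begin{equation}\label{push}
{\cal L}(F)={\cal L}_0\Big(\sum_{T(z)=\xi}\frac{F(z)}{T'(z)}\Big)={\cal L}_0\Big(\oint\frac{F(z)\,dz}{T(z)-\xi}\Big).
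\end{equation}

Put $U=\mathbb C[z]_{<r}$ and identify $\mathbb C[z]$ with $U\otimes\mathbb C[\xi]$ by $h(z)F(T(z))\leftrightarrow h\otimes F$. For $h,\tilde h\in U$ the degree of $h\tilde h$ is at most $2r-2$. Hence $\oint h\tilde h/(T-\xi)$ does not depend on $\xi$, and
\begin{equation}\label{tensor}
{\cal L}\big(h\,F(T)\cdot\tilde h\,\tilde F(T)\big)=(h,\tilde h)\;{\cal L}_0(F\tilde F),\qquad(h,\tilde h)=\oint\frac{h\tilde h}{T}.
\end{equation}
The form $(h,\tilde h)$ is non-degenerate, since its matrix in the monomial basis is anti-triangular. Also $\mathbb C[z]_{<rM}=U\otimes\mathbb C[\xi]_{<M}$. Therefore $Z_{rM}\ne0$ exactly when the parent model of size $M$ has non-zero partition function, and then
\begin{equation}\label{proj}
\Pi=1\otimes\Pi_0 .
\end{equation}
No other sizes occur. Indeed, there is always a non-zero $F$ of degree at most $M$ which is orthogonal to $\mathbb C[\xi]_{<M}$. By (\ref{tensor}), $F(T)$ is orthogonal to $\mathbb C[z]_{<rM+r-1}$, so $Z_N=0$ for $rM<N<rM+r$.

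\subsection{1-point correlators}

For $f,h\in U$ divide $fh$ by $T$ and write $fh=X_fh+T\,Y_fh$. This defines two operators on $U$, and multiplication by $fT^k$ becomes
$$
X_f\otimes\xi^k+Y_f\otimes\xi^{k+1}.
$$
Each $Y_f$ strictly lowers the degree, so $\tr Y_f=\tr Y_fY_g=0$. The operator $X_f$ is multiplication by $f$ modulo $T$, and its eigenvalues are the values of $f$ at the roots of $T$. From (\ref{traces}) and (\ref{proj}),
\begin{equation}\label{one}
\big\langle\tr fT^k\big\rangle_{rM}=G_k(M)\oint\frac{fT'}{T}.
\end{equation}

\subsection{2-point correlators}

Suppose first that $T$ has simple roots $b$, and use the Lagrange basis $\ell_b=T(z)/\big((z-b)T'(b)\big)$ of $U$. The identity
$$
f\ell_b=f(b)\,\ell_b+T\,\frac{f(z)-f(b)}{(z-b)\,T'(b)}
$$
shows that $X_f$ is diagonal and that the diagonal entries of $Y_f$ are $f'(b)/T'(b)$. Thus
$$
\tr X_fX_g=A_0,\qquad\tr Y_fX_g=A_1,\qquad\tr X_fY_g=A_2 .
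$$
By continuity this holds for multiple roots as well. Substituting into (\ref{traces}), we obtain
\begin{equation}\label{two}
\boxed{\ \la\tr fT^k\ \tr gT^l\ra_{rM}=A_0\,G_{k,l}(M)+A_1\,G_{k+1,l}(M)+A_2\,G_{k,l+1}(M)\ }
\end{equation}

\section{Harer--Zagier correlation functions}

In this section $p=2$, $a=1$, $\nu=0$, so the parent model is Gaussian.

\subsection{1-point function}

Formulas (\ref{one}) and (\ref{HZ}) give a rational function:
\begin{equation}\label{HZT}
\boxed{\ \sum_{n,k}\lambda^n\,\big\langle\tr fT^k\big\rangle_{rn}\,\frac{x^k}{w(k)}
=\frac{\lambda}{(1-\lambda)^2}\,\frac1{1-\Lambda x^2}\oint\frac{fT'}T\ }
\end{equation}
Eq.~(\ref{one}) also says that the resolvent is $T'(z)$ times the Gaussian resolvent at the point $T(z)$. Its planar part is $\frac12T'\big(T-\sqrt{T^2-4n}\big)$. For generic $T$ it has $r$ cuts, one through each root of $T$, and the spectral curve has genus $r-1$. The contour then consists of $r$ arcs, so $Z_N$ is a sum of Dijkgraaf--Vafa integrals over all filling numbers $N_1+\dots+N_r=N$.

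\subsection{2-point function}

Regard $J$ as a function of $s=x^2+y^2$ and $t=xy$. From $J=\int_0^t d\tau/(Q+\tau^2)$ we find
$$
J_t=\frac1{Q+t^2},\qquad 2J_s=\frac\Lambda Q\Big(J+\frac t{Q+t^2}\Big).
$$
Omitting the common factor $\lambda/(1-\lambda)^2$, eq.~(\ref{MS}) becomes $\varphi^-=J$, $\varphi^+=2tJ_s$.

Next we need the effect of the shift $k\to k+1$. For even $k$ we have $w(k+1)=(k+1)w(k)$, and for odd $k$ we have $w(k+1)=w(k)$. Since $G_{0,l}=0$, the generating function of $G_{k+1,l}$ is
$$
\partial_x\varphi^-+\frac{\varphi^+}x=2(x+y)J_s+yJ_t .
$$
For $G_{k,l+1}$ one exchanges $x$ and $y$. By (\ref{two}), the required function is
$$
A_0\big(J+2xyJ_s\big)+2(A_1+A_2)(x+y)J_s+(A_1y+A_2x)J_t ,
$$
which is (\ref{main1}).

As an example take the double well, $T=\phi^2-b$, and $f=g=\phi$. Then $A_0=2b$, $A_1=A_2=1$, and
$$
\la\tr\phi\ \tr\phi\ra=0,\qquad\la\tr\phi\ \tr\phi T\ra=n,\qquad\la\tr\phi T\ \tr\phi T\ra=2bn .
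$$
Since $V'=2\phi T$, the middle relation is the Ward identity $\la\tr\phi\ \tr V'\ra=N$.

\section{Exponential correlation functions}

We now allow arbitrary $p,a,\nu$. In view of (\ref{two}) it is enough to solve the parent model. Put $\zeta=\xi^p/p$ and
$$
{\cal G}_{c,c'}(x,y)=\la\tr\xi^ce^{x\zeta}\ \tr\xi^{c'}e^{y\zeta}\ra ,
$$
understood as a power series in $x,y$.

\subsection{Orthogonal polynomials}

Let $\alpha=(a+\nu)/p-1$. By (\ref{parent}), ${\cal L}_0(\xi^k)$ vanishes unless $k\equiv a-1\pmod p$, and ${\cal L}_0(\xi^{a-1}\zeta^j)$ is a constant multiple of $\Gamma(\alpha+1+j)$. Split $\mathbb C[\xi]$ into the sectors $\xi^i\,\mathbb C[\zeta]$, $0\le i<p$. They are of two types.
\begin{itemize}
\item Type 0: a sector $i<a$ pairs only with the sector $a-1-i$, through the weight $\zeta^\alpha e^{-\zeta}$.
\item Type 1: a sector $i\ge a$ pairs only with the sector $p+a-1-i$, through the weight $\zeta^{\alpha+1}e^{-\zeta}$.
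\end{itemize}
In a sector of type $\epsilon$ we use the basis $\xi^i\pi_j^{\alpha+\epsilon}(\zeta)$, where $\pi_j^\alpha$ are the monic Laguerre polynomials.

For size $M=pn$ the form is non-degenerate, and $\Pi_0$ keeps the basis vectors with $j<n$. For $M=pn+a$ it is again non-degenerate, and $\Pi_0$ keeps in addition $j=n$ in the sectors of type 0. For other sizes the partition function vanishes: the vector $\pi_n^\alpha$ is null if $0<M-pn<a$, and $\xi^a\pi_n^{\alpha+1}$ is null if $a<M-pn<p$. This agrees with \cite{CHPS}.

Represent $\pi_j^{\alpha+\epsilon}$ by the monomial $u^jv^{j+\alpha+\epsilon}$. The standard relations
$$
\pi_j^\alpha=\pi_j^{\alpha+1}+j\,\pi_{j-1}^{\alpha+1},\qquad
\zeta\,\pi_j^{\alpha+1}=\pi_{j+1}^\alpha+(j+\alpha+1)\,\pi_j^\alpha
$$
then describe the action of two commuting operators,
$$
D=\partial_u+v,\qquad\bar D=u+\partial_v .
$$
Multiplication by $\zeta$ is $W=D\bar D$. Multiplication by $\xi$ moves each sector to the next one, cyclically. It acts as $D$ on the link leaving the sector $a-1$, as $p\bar D$ on the link leaving the sector $p-1$, and as the identity on other links. For $a=p$ the two special links coincide and the action there is $pW$. In particular, ${\cal G}_{c,c'}=0$ unless $p$ divides $c+c'$.

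\subsection{Lattice walks}

Let $M=pn$ and $m=n+\alpha$. Write $O(P\to P')$ for the matrix element of an operator between monomials with exponents $P$ and $P'$. The trace (\ref{traces}) is built from the sums
\begin{equation}\label{E}
E^{\epsilon\epsilon'}_{n,m}=\sum_{s\ge1,\ s'\ge0}O_1(P\to P')\,O_2(P'\to P),\qquad
\begin{array}{l}P=(n-s,\ m-s+\epsilon),\\ P'=(n+s',\ m+s'+\epsilon'),\end{array}
\end{equation}
in the following three cases:
$$
E^{00}:\ (O_1,O_2)=(e^{xW},e^{yW}),\qquad
E^{01}:\ (De^{xW},\bar De^{yW}),\qquad
E^{10}:\ (\bar De^{xW},De^{yW}).
$$
At each order in $x,y$ the sum (\ref{E}) is finite and is a polynomial in $n,m$. The restriction $s\le n$ need not be imposed. An exponent cannot pass from $0$ to $-1$ with non-zero weight, so the terms with $s>n$ vanish.

For ${\cal G}_{0,0}$ each sector is mapped to itself, and
\begin{equation}\label{G00}
{\cal G}_{0,0}=a\,E^{00}_{n,m}+(p-a)\,E^{00}_{n,m+1}.
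\end{equation}
For ${\cal G}_{c,p-c}$ with $0\le c\le p$, a sector $i$ is first sent to $i+c$ modulo $p$ and then completes the circle. Write $q_+=\max(q,0)$ and $h=\min(a,\,c,\,p-a,\,p-c)$. Counting the values of $i$ in each case gives
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{types}&\text{special links crossed by }\xi^c&\text{number of sectors}&\text{contribution}\\ \hline
0\to0&\text{none}&(a-c)_+&p\,\partial_yE^{00}_{n,m}\\
0\to0&\text{both}&(a+c-p)_+&p\,\partial_xE^{00}_{n,m}\\
1\to1&\text{none}&(p-a-c)_+&p\,\partial_yE^{00}_{n,m+1}\\
1\to1&\text{both}&(c-a)_+&p\,\partial_xE^{00}_{n,m+1}\\
0\to1&D&h&p\,E^{01}_{n,m}\\
1\to0&\bar D&h&p\,E^{10}_{n,m}
\end{array}
\end{equation}

The sizes $M=pn+a$, with $a<p$, need no new calculation. There $\Pi_0$ keeps the monomials whose $v$-exponent is less than $m+1$. Exchanging $u\leftrightarrow v$ exchanges $D\leftrightarrow\bar D$ and the two types of sectors. The factor $p$ moves to the other special link, which does not affect a trace. So these correlators are given by the same polynomials, after the substitution
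\begin{equation}\label{swap}
(a,\,n,\,m)\ \longmapsto\ (p-a,\ m+1,\ n).
\end{equation}

\subsection{Universal functions}

For a polynomial $X(n,m)$ define the universal function
$$
\widehat X=\sum_{n,m=0}^\infty\lambda^n\mu^m\,X(n,m).
$$
This is the meaning of the sum in (\ref{p1}). No information is lost: the rule
$$
\frac{\lambda^i}{(1-\lambda)^{i+1}}\,\frac{\mu^j}{(1-\mu)^{j+1}}\ \longleftrightarrow\ \binom ni\binom mj
$$
restores the polynomial, which can then be evaluated at the physical value $m=n+\alpha$.

For integers $n,m\ge0$, the argument used above shows that all walks contributing to (\ref{E}) stay in the quadrant of non-negative exponents. We may therefore work in the Fock space $\mathbb C[u,v]$. Let $P=(i,j)$ and $\delta=s+s'$. Then $\lambda^n\mu^m=\lambda^i\mu^j\kappa^s\mu^{-\epsilon}$, where $s$ runs from $1$ to $\delta$. Note that
$$
\sum_{\delta\ge1}(\kappa+\dots+\kappa^\delta)\,\tau^{-\delta}=-\frac\kappa\eta,\qquad
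\eta=(1-\tau)\Big(1-\frac\kappa\tau\Big),
$$
with $1/\eta$ expanded in powers of $1/\tau$. Denoting by $\CT$ the constant term in $\tau$, we get
\begin{equation}\label{CT}
\widehat E^{\epsilon\epsilon'}=-\kappa\mu^{-\epsilon}\ \CT\ \frac1\eta\;
\Tr\Big(\lambda^{u\partial_u}\mu^{v\partial_v}\;\tau^{-u\partial_u}O_2\,\tau^{u\partial_u}\;O_1\Big).
\end{equation}

The trace here is $\gamma$ times a thermal average of two oscillators, to which Wick's theorem applies. The conjugation replaces $D,\bar D$ in $O_2$ by $D_2=\tau\partial_u+v$ and $\bar D_2=u/\tau+\partial_v$. We have $\langle u\partial_u\rangle=\lambda/(1-\lambda)$ and $\langle\partial_uu\rangle=1/(1-\lambda)$, and similarly for $v$. The non-zero contractions are thus $\langle D\bar D\rangle=\langle D_2\bar D_2\rangle=C$ and
$$
\Sigma_+=\langle\bar D_2D\rangle=\frac{\lambda}{\tau(1-\lambda)}+\frac1{1-\mu},\qquad
\Sigma_-=\langle D_2\bar D\rangle=\frac\tau{1-\lambda}+\frac\mu{1-\mu}.
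$$
They satisfy $\Sigma_+\Sigma_-=C^2-\gamma\eta$. The averages are now those of a two-component complex Gaussian variable. For $E^{00},E^{01},E^{10}$ they equal $1/\Theta$, $\Sigma_+/\Theta^2$, $\Sigma_-/\Theta^2$ respectively, where
$$
\Theta=(1-Cx)(1-Cy)-xy\,\Sigma_+\Sigma_-=S+\gamma\,xy\,\eta .
$$

Only two constant terms are needed. Since $\Theta=S+(1+\kappa)\gamma xy-\gamma xy\,(\tau+\kappa/\tau)$, the binomial series gives
$$
\CT\frac1\Theta=\Big[\big(S+(1+\kappa)\gamma xy\big)^2-4\kappa\gamma^2x^2y^2\Big]^{-1/2}=\frac1{\sqrt\Delta}.
$$
Since $\CT(1/\eta)=0$, partial fractions give
$$
\CT\frac1{\eta\Theta}=\frac1S\,\CT\Big(\frac1\eta-\frac{\gamma xy}\Theta\Big)=-\frac{\gamma xy}{S\sqrt\Delta}.
$$
This determines $\widehat E^{00}$. By (\ref{table}), the other two sums occur only in the combination $E^{01}+E^{10}$. For it we use
$$
\mu\Sigma_++\Sigma_-=\frac1{1-\lambda}\Big[\frac{(1+\mu)(1-\kappa)}{1-\mu}-\eta\Big],\qquad
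\frac1{\Theta^2}=-\partial_S\frac1\Theta ,
$$
where $\partial_S$ is taken at fixed $xy$. Eq.~(\ref{CT}) yields
\begin{equation}\label{EO}
\boxed{\ {\cal E}\equiv\widehat E^{00}=\frac{\lambda\mu\,\gamma^2\,xy}{S\sqrt\Delta},\qquad
{\cal O}\equiv\widehat E^{01}+\widehat E^{10}=-\frac{\lambda\gamma}{1-\lambda}\;\frac\partial{\partial S}\;
\frac{S+\frac{1+\mu}{1-\mu}\,Cxy}{S\sqrt\Delta}\ }
\end{equation}

\subsection{2-point function}

As ${\cal E}$ vanishes at $\mu=0$, the shift $m\to m+1$ divides it by $\mu$. From (\ref{G00}) and (\ref{table}),
\begin{equation}\label{main2}
\boxed{\begin{gathered}
\widehat{\cal G}_{0,0}=\Big(a+\frac{p-a}\mu\Big){\cal E},\\
\frac1p\,\widehat{\cal G}_{c,p-c}=h\,{\cal O}+\Big((a+c-p)_++\frac{(c-a)_+}\mu\Big)\partial_x{\cal E}
+\Big((a-c)_++\frac{(p-a-c)_+}\mu\Big)\partial_y{\cal E}
\end{gathered}}
\end{equation}
For arbitrary $T$, for $\deg f,\deg g<r$ and $0\le c,c'<p$, eq.~(\ref{two}) gives
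\begin{equation}\label{main3}
\boxed{\ \la\tr fT^ce^{xV}\ \tr gT^{c'}e^{yV}\ra_{rM}=A_0\,{\cal G}_{c,c'}+A_1\,{\cal G}_{c+1,c'}+A_2\,{\cal G}_{c,c'+1}\ }
\end{equation}
The sum of the two indices of each ${\cal G}$ here is less than $2p$, so every non-zero term is listed in (\ref{main2}). The polynomials $fT^cV^k$ span $\mathbb C[z]$. Hence (\ref{main2}), (\ref{main3}) and (\ref{swap}) give all 2-point correlators of the models (\ref{contour}), at every size with $Z_N\neq0$. The case $p=a=1$ is (\ref{p1}).

For example, take the cubic model $V=\phi^3/3$ with $a=1$, $\nu=0$, $N=3n$, so that $m=n-\frac23$. Then $\widehat{\cal G}_{1,2}=3({\cal O}+\partial_y{\cal E}/\mu)$. Its coefficients at $x$ and at $y$ give
$$
\la\tr\phi^4\ \tr\phi^2\ra=9\big[n(n-1)+3n(m+1)\big]=4N^2,
$$
$$
\la\tr\phi\ \tr\phi^5\ra=9\big[n(n-1)+2n(m+1)\big]=3N^2-N .
$$
The first value also follows from the Ward identities, since $\tr\phi^2=\tr V'$ and $\langle\tr\phi^3\rangle=N^2$.

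\subsection{1-point function}

Rescaling $\xi$ shows that $\la\tr\zeta^k\ \tr\zeta\ra=k\,\langle\tr\zeta^k\rangle$. The term of (\ref{main2}) linear in $y$ therefore gives, for $k\ge1$, the universal function
$$
\widehat{\langle\tr\zeta^k\rangle}=k!\,\Big(a+\frac{p-a}\mu\Big)\lambda\mu\,\gamma^2\,C^{k-1}.
$$
Expanding $C=\frac\lambda{1-\lambda}+\frac1{1-\mu}$, we obtain
\begin{equation}\label{onep}
\langle\tr\zeta^k\rangle=k!\sum_{i=0}^{k-1}\binom{k-1}i\binom n{i+1}
\left[a\binom{m+k-i-1}{k-i}+(p-a)\binom{m+k-i}{k-i}\right].
\end{equation}
For $m=n+O(1)$ the Vandermonde convolution gives the leading term $\frac p{k+1}\binom{2k}kn^{k+1}$.

\section{Models with rational Harer--Zagier functions}

\subsection{The statement}

Now let $V$ be any polynomial of degree $d\ge2$, with no logarithmic term. Let ${\cal C}$ be any closed contour, that is, a complex linear combination of paths whose ends go to infinity in the $d$ sectors where ${\rm Re}\,V\to+\infty$. We identify homologous contours and assume that $Z_N\ne0$ for some $N\ge1$.

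In (\ref{HZ}) the variable $x^2$ counts powers of the potential. The corresponding series in the general model is
$$
\Phi_{f,N}(x)=\sum_{k\ge0}\big\langle\tr fV^k\big\rangle_N\,\frac{x^k}{w_k},
$$
where the weights $w_k$ are \emph{arbitrary} non-zero numbers, independent of $f$ and $N$. An additive constant in $V$ changes these series but not the model, and it is arbitrary as well. We prove two statements.

\medskip
\noindent{\bf(A)} {\it Fix $N\ge1$ with $Z_N\neq0$. There are weights which make $\Phi_{f,N}$ rational for all polynomials $f$ if and only if $V=T^p/p$ and ${\cal C}$ is a multiple of ${\cal C}_{T,p,a}$, for some polynomial $T$ and coprime integers $0<a<p$.}

\medskip
\noindent{\bf(B)} {\it There are weights which make $\sum_N\lambda^N\Phi_{f,N}(x)$ rational in $x,\lambda$ for all $f$ if and only if $V=T^2/2$ and ${\cal C}$ is a multiple of $T^{-1}(\mathbb R)$. The sum runs over $N\geq1$ with $Z_N\ne0$.}

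\medskip
\noindent The contours (\ref{contour}) reach all $d$ sectors. On the real line, therefore, only the Gaussian potential qualifies.

\subsection{Ratios of Taylor coefficients}

We need the following fact. {\it Let $u(k)$ and $v(k)$ be the Taylor coefficients of two rational functions, with $v(k)\ne0$ for large $k$. If $u(k)/v(k)$ has an asymptotic expansion $\theta$ in descending powers of a root of $k$, then $\theta$ is the expansion of a rational function of $k$.}

Indeed, for large $k$ we have $u=\sum u_j(k)b_j^k$ and $v=\sum v_j(k)b_j^k$. Here the $b_j$ are distinct and non-zero, and the polynomials $u_j,v_j$ are not both zero. Keep the $b_j$ of largest modulus, and let $\psi_j$ be their arguments. Then $\sum_j(u_j-\theta v_j)e^{ik\psi_j}$ vanishes asymptotically to all orders. Suppose that some formal series $u_j-\theta v_j$ is non-zero. The highest power of $k$ then gives a relation $\sum_j\beta_je^{ik\psi_j}\to0$ with constants $\beta_j$ not all zero. This is impossible, because the mean over $k$ of the squared modulus of this sum is $\sum|\beta_j|^2$. So $u_j=\theta v_j$ for each such $j$, which forces $v_j\ne0$ and $\theta=u_j/v_j$.

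\subsection{Functions for particular $N$}

Here we prove (A). By (\ref{traces}), $\langle\tr F\rangle_N={\cal L}(\varrho F)$, where $\varrho=\sum(H^{-1})_{ij}z^{i+j}$ and $H$ is the moment matrix. The polynomial $\varrho$ is non-zero because ${\cal L}(\varrho)=N$. For the models (\ref{contour}), eq.~(\ref{push}) shows that ${\cal L}(\varrho fV^k)$ is a fixed finite combination of $\Gamma(k+a/p+i)$ with $i\ge0$. So the weights $w_k=\Gamma(k+a/p)$ make the coefficients of $\Phi_{f,N}$ polynomial in $k$, and $\Phi_{f,N}$ rational.

Conversely, suppose that all $\Phi_{f,N}$ are rational. The argument has four steps.

\medskip
{\it Step 1: asymptotics.} Take $R$ larger than the moduli of the critical values of $V$. For $y\ge R$ let $z_1(y),\dots,z_d(y)$ be the solutions of $V(z)=y$. They are convergent series in descending powers of $y^{1/d}$. The contour is homologous to a compact part plus the tails $z_j([R,\infty))$ with coefficients $c_j$. We have $\sum c_j=0$, and the $c_j$ are not all zero since $Z_N\neq0$. Thus
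$$
I_f(k)\equiv\big\langle\tr fV^k\big\rangle_N=\int_R^\infty y^ke^{-y}g_f(y)\,dy+O({\rm const}^k),\qquad
g_f(y)=\sum_jc_j\,\frac{f(z_j)\varrho(z_j)}{V'(z_j)} .
$$
For any series $g=\sum_{i\le i_0}g_i\,y^{i/d}$ that converges for $|y|\ge R$, truncating the series shows that
\begin{equation}\label{asy}
\int_R^\infty y^ke^{-y}g(y)\,dy\ \sim\ \sum_ig_i\,\Gamma\big(k+1+i/d\big),\qquad k\to\infty .
\end{equation}
Also $\Gamma(k+1+\sigma)/k!$ is asymptotically $k^\sigma$ times a series $1+O(1/k)$ in integer powers of $1/k$. So the left side of (\ref{asy}), divided by $k!$, has an expansion in powers of $k^{-1/d}$. A class of exponents modulo 1 occurs in this expansion exactly when it occurs in $g$.

\medskip
{\it Step 2: a differential equation.} Let $g_f\not\equiv0$, so that $I_f(k)\neq0$ for large $k$. The weights cancel in the ratio of the coefficients of $\Phi_{fV,N}$ and $\Phi_{f,N}$, and this ratio is $I_f(k+1)/I_f(k)$. By Step 1 it has an expansion $\theta=k+o(k)$. By s.5.2, $\theta=P_0(k)/P_1(k)$ for some polynomials with $\deg P_0=\deg P_1+1$. Hence
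$$
\frac1{k!}\Big(P_1(k)\,I_f(k+1)-P_0(k)\,I_f(k)\Big)
$$
decreases faster than any power of $k$.

Let $\vartheta$ be the operator $F\mapsto-(yF)'$. Under the integral $\int_R^\infty y^kF\,dy$ it acts as multiplication by $k$, up to boundary terms of at most exponential growth. Apply (\ref{asy}) to the series $e^y\big[P_1(\vartheta)\,y-P_0(\vartheta)\big]e^{-y}g_f$. Its expansion vanishes, so the series itself is zero:
\begin{equation}\label{ode}
\big[P_1(\vartheta)\,y-P_0(\vartheta)\big]\,e^{-y}g_f(y)=0 .
\end{equation}

\medskip
{\it Step 3: the form of $g_f$.} The coefficient of the highest derivative in (\ref{ode}) is a constant times a power of $y$. So $g_f$ continues analytically along every path in $\mathbb C\setminus\{0\}$. The function $g_f(t^d)$ is single-valued near infinity, hence on all of $\mathbb C\setminus\{0\}$. Being algebraic, it is a Laurent polynomial in $t$.

Moreover, $g_f$ contains only one class of exponents modulo 1. Indeed, the expansion of $I_f(k)/k!$ solves the formal equation $(k+1)X(k+1)=\theta X(k)$. Since $\theta$ contains only integer powers, each class solves it separately. A solution with leading power $k^\sigma$ requires $\theta=k+1+\sigma+O(1/k)$, which leaves a single value of $\sigma$.

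This class does not depend on $f$, since otherwise $g_{f+\tilde f}=g_f+g_{\tilde f}$ would contain two classes. Hence there is a fraction $a/p$ in lowest terms, with $0<a\le p$, such that $y^{-a/p}g_f(y)$ is rational for all $f$.

\medskip
{\it Step 4: the potential and the contour.} Write $\frac{V(z)-V(z')}{z-z'}=\sum_iz^iB_i(z')$. At $z=z_j$, $z'=z_l$ this polynomial equals $\delta_{jl}V'(z_j)$. Therefore
$$
c_j\,\varrho(z_j)=\sum_iz_j^i\,g_{B_i}(y).
$$
Since $y=V(z_j)$, Step 3 turns this into
$$
c_j=y^{a/p}\,F\big(z_j(y)\big),\qquad j=1,\dots,d,
$$
with one and the same non-zero rational function $F$. Consequently $V^aF^p$ is a non-zero constant. As $a$ and $p$ are coprime, every root of $V$ has multiplicity divisible by $p$. So $V=T^p/p$ and $F={\rm const}\cdot T^{-a}$.

On a tail where $T\in\omega^i\mathbb R_+$ we now have $c_j={\rm const}\cdot\omega^{-ia}$. These are the coefficients in (\ref{contour}). The case $p=1$ is excluded by $\sum c_j=0$, so $0<a<p$. A closed contour is determined by its tails, and (A) is proved.

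\subsection{Universal function}

Here we prove (B). For $p=2$ take $w_k=(2k-1)!!$ and expand $f=\sum_if_iT^i$ with $\deg f_i<r$. By (\ref{one}), odd $i$ do not contribute. The term $i=2j$ is obtained from (\ref{HZT}) by shifting the index by $j$, multiplying the $k$-th coefficient by $2^{-k}(2k+1)(2k+3)\cdots(2k+2j-1)$, and replacing $\lambda$ with $\lambda^r$. These operations preserve rationality.

Conversely, suppose that the functions in (B) are rational. Their Taylor coefficients in $\lambda$ are then rational in $x$, so (A) applies. We compare two limits of $\Phi(x,\lambda)=\sum_N\lambda^N\Phi_{1,N}(x)$.

The smallest allowed size is $N=ra$. For it, (\ref{one}) and s.4.1 give $\langle\tr V^k\rangle=ra\,(a/p)_k$, where $(\cdot)_k$ is the Pochhammer symbol. Hence $\sum_k(a/p)_k\,x^k/w_k$ is rational.

The allowed sizes form two progressions with step $d=rp$. Along each of them $\langle\tr V^k\rangle$ is a polynomial in $n$ with leading term $\frac d{k+1}\binom{2k}kn^{k+1}$, by (\ref{one}), (\ref{onep}) and (\ref{swap}). So the coefficient of $x^k$ in $\Phi$ has a pole of order $k+2$ at $\lambda=1$. Coefficient by coefficient,
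$$
\lim_{\varepsilon\to0}\ \varepsilon^2\,\Phi(\varepsilon x,1-\varepsilon)=\frac2d\sum_k\frac{(1/2)_k}{w_k}\Big(\frac{4x}d\Big)^k .
$$
This limit is rational as well. To see it, multiply $\varepsilon^2\Phi(\varepsilon x,1-\varepsilon)$ by a polynomial denominator not divisible by $\varepsilon$, and set $\varepsilon=0$.

By s.5.2, the expansion of $(a/p)_k/(1/2)_k\sim{\rm const}\cdot k^{a/p-1/2}$ must be that of a rational function. Thus $a/p=1/2$, and (B) is proved. In particular, for $p>2$ no choice of weights gives a rational analogue of (\ref{HZ}) with $\lambda$ as the only generating parameter.

\section{Conclusion}

The Harer--Zagier formula and its 2-point analogue hold well beyond the Gaussian model. Both survive for the $r$-cut potentials $T^2/2$, in the form (\ref{HZT}) and (\ref{main1}). For all the potentials $T^p/p$ the 2-point correlators of all genera are encoded in the two algebraic functions (\ref{EO}), and the coefficients of $T$ enter only through the residues (\ref{A}). By (A) and (B), no other polynomial model has rational 1-point functions of this kind.

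Our formulas concern the contours (\ref{contour}), on which the filling numbers are summed over. They do not give the correlators at fixed filling numbers, which remain to be found. The classification also leaves room for generating functions that are transcendental, or that are not built on powers of $V$.

\begin{thebibliography}{99}
\bibitem{HZ} J.~Harer and D.~Zagier, {\it The Euler characteristic of the moduli space of curves}, Invent. Math. {\bf 85} (1986) 457.
\bibitem{AMM} A.~Alexandrov, A.~Mironov and A.~Morozov, Int. J. Mod. Phys. {\bf A19} (2004) 4127, hep-th/0310113.
\bibitem{MS1} A.~Morozov and Sh.~Shakirov, {\it Exact 2-point function in Hermitian matrix model}, JHEP {\bf 0912} (2009) 003, arXiv:0906.0036.
\bibitem{MS2} A.~Morozov and Sh.~Shakirov, {\it From Brezin--Hikami to Harer--Zagier formulas for Gaussian correlators}, arXiv:1007.4100.
\bibitem{DV} R.~Dijkgraaf and C.~Vafa, {\it Matrix models, topological strings, and supersymmetric gauge theories}, hep-th/0206255.
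\bibitem{GVA} J.~Geronimo and W.~Van Assche, {\it Orthogonal polynomials on several intervals via a polynomial mapping}, Trans. Amer. Math. Soc. {\bf 308} (1988) 559.
\bibitem{CFWW} C.~Charlier, B.~Fahs, C.~Webb and M.~D.~Wong, {\it Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher--Hartwig singularities}, arXiv:2111.08395.
\bibitem{CHPS} C.~C\'ordova, B.~Heidenreich, A.~Popolitov and Sh.~Shakirov, {\it Orbifolds and exact solutions of strongly-coupled matrix models}, Commun. Math. Phys. {\bf 361} (2018) 1235, arXiv:1611.03142.
\bibitem{BP} S.~Barseghyan and A.~Popolitov, {\it The ``Null-A'' superintegrability for monomial matrix models}, arXiv:2204.14074.
\bibitem{Jackson} D.~M.~Jackson, {\it Some combinatorial problems associated with products of conjugacy classes of the symmetric group}, J. Combin. Theory {\bf A49} (1988) 363.
\bibitem{Dyer} J.~P.~Dyer, {\it Matrix integrals and generating functions for permutations and one-face rooted hypermaps}, arXiv:1407.7774.
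\bibitem{GGR} M.~Gisonni, T.~Grava and G.~Ruzza, {\it Laguerre ensemble: correlators, Hurwitz numbers and Hodge integrals}, arXiv:1912.00525.
\bibitem{GS} I.~P.~Goulden and W.~Slofstra, {\it Annular embeddings of permutations for arbitrary genus}, J. Combin. Theory {\bf A117} (2010) 272.
\bibitem{DY} B.~Dubrovin and D.~Yang, {\it Generating series for GUE correlators}, arXiv:1604.07628.
\bibitem{MPS} A.~Morozov, A.~Popolitov and Sh.~Shakirov, {\it Quantization of Harer--Zagier formulas}, arXiv:2008.09577.
\end{thebibliography}

\end{document}
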